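\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\def\e{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}}{\hfill\qed\par\medskip}

\begin{document}

\title{An elementary proof of recurrence in generic staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Troubetzkoy's theorem that almost every staircase is recurrent. It uses no Teichm\"uller theory and no quantitative comparison of orbits. Density of periodic orbits in almost every square tiled staircase follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

A staircase is a translation surface glued from a bi-infinite chain of rectangles. Its area is usually infinite, so its straight-line flow need not be recurrent. The simplest staircase was analysed by Hooper, Hubert and Weiss \cite{HHW}, and periodic ones by Hooper and Weiss \cite{HoWe}. Troubetzkoy \cite{Tr} proved that almost every staircase is recurrent in almost every direction. Later results on special random and generic families can be found in \cite{DHV} and \cite{MSTr}.

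The proof in \cite{Tr} has two parts. Recurrence of periodic staircases is deduced from the unique ergodicity theorem of Kerckhoff, Masur and Smillie \cite{KMS} and from Schmidt's theorem on cocycles \cite{Sc}. It is then transferred to other staircases by estimating return times, distances to corners and the divergence of orbits on nearby surfaces. The shortest version of the transfer that we know is that of Lenci and Troubetzkoy \cite[\S4.1]{LeTr}. It treats Lorentz tubes with finitely many types of cell, where the periodic system is copied exactly and no approximation arises.

In this article we simplify both parts. For the transfer, we consider the length of the set of points that leave a given step for good. It is monotone along the staircase and upper semicontinuous in the parameters, and these two facts replace all the estimates. For the periodic case, we show that the drift vanishes, using only Birkhoff's theorem, Stokes' theorem and Hilbert's inequality. Thus neither \cite{KMS} nor \cite{Sc} is needed.

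Several ideas are borrowed. The monotonicity is the last visit argument of \cite{Tr}. The passage from zero drift to recurrence is the range argument of Kesten, Spitzer and Whitman \cite[\S4]{Sp}. The analytic step (Theorem \ref{constant}) adapts the strategy of OpenAI's proof of ergodicity for irrational triangles \cite{OA}, which builds on work of Forni and Moll \cite{FM}. Section \ref{remarks} explains how we shorten it.

\section{Arbitrary staircases}

Give $\Sigma':=\big([0,\infty)\times(0,\infty)\times(0,\infty)\times[0,\infty)\big)^{\Z}$ the product topology, and let $\sigma$ be the left shift. A sequence $v=(l_n,h_n,l'_n,h'_n)_{n\in\Z}$ in $\Sigma'$ defines a staircase $T_v$ as in Figure \ref{fig}. Its $n$th row consists, from left to right, of rectangles $R^l_n,R_n,R^r_n$ of height $h_n$ and widths $l'_{n-1},l_n,l'_n$. Its $n$th column consists, from bottom to top, of $R^r_n,R'_n,R^l_{n+1}$, of width $l'_n$ and heights $h_n,h'_n,h_{n+1}$. Each free side is glued to the free side horizontally or vertically opposite to it. The rectangles $R_n$ and $R'_n$ may be degenerate.

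\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) rectangle (1.5,1.2);   \node at (0.75,0.6) {$R^l_n$};
\draw (1.5,0) rectangle (3.5,1.2); \node at (2.5,0.6) {$R_n$};
\draw (3.5,0) rectangle (5,1.2);   \node at (4.25,0.6) {$R^r_n$};
\draw (3.5,1.2) rectangle (5,2);   \node at (4.25,1.6) {$R'_n$};
\draw (3.5,2) rectangle (5,3);     \node at (4.25,2.5) {$R^l_{n+1}$};
\draw (5,2) rectangle (6.6,3);     \node at (5.8,2.5) {$R_{n+1}$};
\draw (6.6,2) rectangle (8,3);     \node at (7.3,2.5) {$R^r_{n+1}$};
\draw[line width=2.2pt] (3.5,0) -- (3.5,3);
\node[left] at (3.5,2.3) {$L_n$};
\end{tikzpicture}
\caption{Two rows, one column, and the section $L_n$}\label{fig}
\end{figure}

We say that $T_v$ is \emph{recurrent in the direction $\theta$} if, under the straight-line flow in that direction, almost every point of any measurable set comes back to the set at arbitrarily large times. If this holds for almost every $\theta$, we say that $T_v$ is \emph{recurrent}. Theorems \ref{main1}--\ref{main3} are the main results of \cite{Tr}.

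\begin{theorem}\label{main1}
Let $\nu$ be an ergodic $\sigma$-invariant probability measure on $\Sigma'$ with a periodic point in its support. Then $T_v$ is recurrent for $\nu$-almost every $v$.
\end{theorem}

\section{Square tiled staircases}

A sequence $s\in\Sigma_2:=\{0,1\}^{\Z}$ describes a chain of unit squares: from square $n$ one moves right if $s_n=1$ and up if $s_n=0$. Gluing opposite free sides gives a surface $T_s$. If neither tail of $s$ is constant, write $s=\cdots1^{a_n}0^{b_n}1^{a_{n+1}}0^{b_{n+1}}\cdots$ with $a_n,b_n\ge1$. Then
$$T_s=T_{v(s)},\qquad v(s)_n:=(a_n-1,\,1,\,1,\,b_n-1).$$
Let $\mu$ be an ergodic shift invariant probability measure on $\Sigma_2$.

\begin{theorem}\label{main2}
If the support of $\mu$ contains a nonconstant periodic sequence, then $T_s$ is recurrent for $\mu$-almost every $s$.
\end{theorem}

A direction is \emph{purely periodic} if each of its nonsingular orbits is closed.

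\begin{theorem}\label{main3}
If the support of $\mu$ contains $(10)^\infty$, then for $\mu$-almost every $s$ the purely periodic directions of $T_s$ are dense.
\end{theorem}

\section{Proofs}

Let $\omega(v)$ and $\alpha(v)$ be the sets of accumulation points of $\sigma^kv$ as $k\to+\infty$ and as $k\to-\infty$. Everything will be deduced from the next two statements. The first extends Theorem 4 of \cite{Tr}, where $w^+$ and $w^-$ are equal and periodic.

\begin{theorem}\label{transfer}
Let $w^+\in\omega(v)$ and $w^-\in\alpha(v)$. If $T_{w^+}$ and $T_{w^-}$ are recurrent in the direction $\theta$, then so is $T_v$.
\end{theorem}

\begin{theorem}\label{periodic}
If $w\in\Sigma'$ is periodic, then $T_w$ is recurrent.
\end{theorem}

\begin{proofof}{Theorem \ref{main1}}
Let $w$ be a periodic point in the support of $\nu$. By ergodicity, almost every $v$ visits each set of a countable neighborhood base of $w$ infinitely often, both forwards and backwards. Hence $w\in\alpha(v)\cap\omega(v)$, and Theorems \ref{transfer} and \ref{periodic} apply.
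\end{proofof}

\begin{proofof}{Theorem \ref{main2}}
Let $\hat s$ be the periodic sequence. In the same way, for almost every $s$ each finite word of $\hat s$ occurs infinitely often in both tails of $s$. So $v(s)$ is defined, and both of its limit sets contain the periodic point $v(\hat s)$. Apply Theorems \ref{transfer} and \ref{periodic} again.
\end{proofof}

\begin{proofof}{Theorem \ref{transfer}}
Nonsingular vertical orbits are closed, so we may assume that $\theta$ has finite slope $t$. Let $L_n=\{n\}\times(0,H_n)$ be the left side of the $n$th column, where $H_n:=h_n+h'_n+h_{n+1}$. Let $\phi$ be the first return map to $L:=\bigcup_nL_n$ of the flow with velocity $(1,t)$. The orbit of $(n,y)$ reaches the right side of the column at height $z=(y+tl'_n)\bmod H_n$, so $\phi(n,y)$ equals
\begin{equation}\label{map}
\begin{cases}
(n-1,\ h_{n-1}+h'_{n-1}+z), & 0<z<h_n,\\
(n,\ z), & h_n<z<h_n+h'_n,\\
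(n+1,\ (z-h_n-h'_n+tl_{n+1})\bmod h_{n+1}), & h_n+h'_n<z<H_n.
\end{cases}
\end{equation}
Once we discard the countably many points whose orbits meet a corner, $\phi$ is a bijection preserving the length $|\cdot|$. The flow is a suspension of $\phi$, so by Fubini's theorem it is recurrent exactly when $\phi$ is. This also holds for the reversed flow, since $\phi$ and $\phi^{-1}$ have the same wandering sets.

Define the \emph{level} $n_k(x)$ by $\phi^kx\in L_{n_k(x)}$, and put
$$E^\pm_n:=\{x\in L_n:\ \pm(n_k(x)-n)>0\text{ for all }k\ge1\},\qquad e^\pm(v):=|E_0^\pm|.$$
Then $|E_n^\pm|=e^\pm(\sigma^nv)$. We make three observations. In (b) and (c) the two signs are treated alike, and we write out the case of $e^+$.

\smallskip
(a) \emph{The map $\phi$ is recurrent if and only if all the sets $E_n^\pm$ are null.}
The level changes by at most one at each step, so $E_n^+\cup E_n^-$ is the set of points of $L_n$ that never return to $L_n$. It is null if $\phi$ is recurrent. Conversely, if it is null, then Poincar\'e's recurrence theorem applies to the first return map of $L_n$.

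\smallskip
(b) \emph{We have $e^\pm(v)\le e^\pm(\sigma^{\pm1}v)$.}
The sets $\phi^kE_0^+$ are pairwise disjoint, so $\sum_k|E_0^+\cap\phi^{-k}L_1|=\sum_k|\phi^kE_0^+\cap L_1|\le H_1$. Thus almost every point of $E_0^+$ visits $L_1$ only finitely often. It does visit $L_1$ at time $1$, and its last visit lies in $E_1^+$. If $A_k\subset E_0^+$ is the set with last visit at time $k$, then the $\phi^kA_k$ are disjoint subsets of $E_1^+$. Hence $|E_0^+|=\sum_k|A_k|\le|E_1^+|$.

\smallskip
(c) \emph{If $v^j\to w$, then $\limsup_je^\pm(v^j)\le e^\pm(w)$.}
Suppose that, in $T_w$, the point $(0,y)$ is nonsingular and not in $E_0^+$. Then $n_k\le0$ for some $k\ge1$. These $k$ applications of \eqref{map} involve finitely many parameters and avoid all discontinuities. So $(0,y)$ has the same first $k$ levels in $T_{v^j}$ for large $j$. Since also $H_0(v^j)\to H_0(w)$, we have $\limsup_j\mathbf 1_{E_0^+(v^j)}\le\mathbf 1_{E_0^+(w)}$ for almost every $y\in\R$, and all these sets lie in one bounded interval. Now apply Fatou's lemma.

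\smallskip
Choose $k_j\to+\infty$ with $\sigma^{k_j}v\to w^+$. For every $n$, (b), (c) and (a) give in turn
$$e^+(\sigma^nv)\le\limsup_je^+(\sigma^{k_j}v)\le e^+(w^+)=0.$$
Likewise $e^-(\sigma^nv)\le e^-(w^-)=0$. By (a), the theorem follows.
\end{proofof}

For periodic staircases we need one fact about compact surfaces. It is a consequence of \cite{KMS}, but we shall prove it directly. Write $X_t:=\partial_x+t\partial_y$ and $Y:=\partial_y$.

\begin{theorem}\label{constant}
Let $M$ be a compact connected translation surface, and let $f:\R\times M\to[-1,1]$ be measurable. If each $f_t:=f(t,\cdot)$ is invariant under the flow of $X_t$, then for almost every $t$ the function $f_t$ is constant almost everywhere.
\end{theorem}

\begin{proofof}{Theorem \ref{periodic}}
Let $w$ have period $P$, and let $M$ be the compact quotient of $T_w$ by this period. The drift $\limsup_kn_k/k\in[-1,1]$ is constant along orbits, is unchanged by the period, and depends measurably on the slope and the initial point. Setting it to zero on singular orbits, we get a function on $\R\times M$ to which Theorem \ref{constant} applies. So for almost every slope the drift is almost everywhere constant. Fix such a slope.

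Apply Birkhoff's theorem to $\phi$ on $L$ modulo the period. By \eqref{map} the increment $n_1-n_0$ has integral $\sum_{n=0}^{P-1}(h_{n+1}-h_n)=0$, so $n_k=o(k)$ almost everywhere. The first $k$ points of a typical orbit therefore occupy $o(k)$ levels. An orbit meets each $E_n^\pm$ at most once, so it visits the periodic set $\bigcup_n(E_n^+\cup E_n^-)$ with frequency zero. By Birkhoff's theorem this set is null, and (a) gives recurrence.
\end{proofof}

\begin{proofof}{Theorem \ref{constant}}
Let $C\subset M$ be a nonempty finite set containing the cone points, and let $\Theta$ be the sum of the angles at its points. Fix a bounded interval $J$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(M)$, and $\|\cdot\|$ for the norm of $L^2(J\times M)$.

\smallskip
\emph{An inequality.} Let $(u_t)_{t\in J}$ be a measurable family of real, uniformly Lipschitz functions on $M$, each vanishing near $C$. Denote the family $(X_tu_t)_{t\in J}$ by $Xu$. We claim that
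\begin{equation}\label{key}
\int_M\Big(\int_JYu_t\,dt\Big)^2\le2\pi\,\|Xu\|\,\|Yu\|.
\end{equation}
Stokes' theorem gives $\int_Mdu_s\wedge du_t=0$, that is, $\langle X_su_s,Yu_t\rangle=\langle Yu_s,X_su_t\rangle$. Since $X_s=X_t-(t-s)Y$, this says that for $s\ne t$
$$\langle Yu_s,Yu_t\rangle=\frac{\langle Yu_s,X_tu_t\rangle-\langle X_su_s,Yu_t\rangle}{t-s}.$$
Integrate over $s,t\in J$ with $|t-s|>\rho$. At each point of $M$ use Hilbert's inequality
$$\Big|\iint_{|t-s|>\rho}\frac{A(s)B(t)}{t-s}\,ds\,dt\Big|\le\pi\|A\|_{L^2(J)}\|B\|_{L^2(J)}.$$
(It follows from Plancherel's theorem, since the Fourier transform of the kernel has modulus $2|\int_{\rho|\xi|}^\infty\frac{\sin r}r\,dr|\le\pi$.) The Cauchy--Schwarz inequality on $M$ and the limit $\rho\to0$ now give \eqref{key}.

\smallskip
\emph{An approximation.} We construct families $u$ tending to $f$ for which $\|Xu\|\,\|Yu\|\to0$. Let $0<\eta<1$. The vertical flow $V_r$ preserves area and is strongly continuous on $L^2(J\times M)$. So we can choose $\e>0$ with $\|f\circ V_r-f\|\le\eta^2$ for $0\le r\le\e$. Put
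$$g_t:=\frac1\e\int_0^\e f_t\circ V_r\,dr,\qquad\lambda:=\frac{2\e}{\eta^2}.$$
Then $|g|\le1$ and $\|g-f\|\le\eta^2$.

Let $d_t$ be the distance to $C$ in the flat metric for which $\lambda^{-1}X_t$ and $\lambda Y$ are orthonormal. This metric has the original area form. It also has the original cone angles, because these are multiples of $2\pi$. Every point is joined to $C$ by a straight segment of length $d_t$, so polar coordinates about $C$ give
\begin{equation}\label{polar}
\int_MF(d_t)\le\Theta\int_0^\infty F(r)\,r\,dr\qquad\text{for all Borel }F\ge0.
\end{equation}
A vertical segment of length $\e$ has length $\eta^2/2$ in the new metric. On the open set $\{d_t>\eta^2/2\}$ the maps $V_r$, $0\le r\le\e$, are therefore local translations. On this set we thus have, in the sense of distributions,
$$X_tg_t=0,\qquad Yg_t=(f_t\circ V_\e-f_t)/\e.$$
In particular $g_t$ has a locally Lipschitz representative there.

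Let $\kappa(r)$ be $0$ for $r\le\eta^2$, be $1$ for $r\ge\eta$, and be $\log(r/\eta^2)/\log(1/\eta)$ in between. The family
$$u_t:=\kappa(d_t)\,g_t$$
is admissible in \eqref{key}. By \eqref{polar},
$$\|\kappa'(d)\|\le a:=\Big(\frac{\Theta|J|}{\log(1/\eta)}\Big)^{1/2},\qquad \|u-f\|\le\eta^2+\eta\,(\Theta|J|)^{1/2}.$$
Since $|X_td_t|\le\lambda$ and $|Yd_t|\le1/\lambda$ almost everywhere, the product rule gives
$$\|Xu\|\le\lambda a,\qquad\|Yu\|\le\frac a\lambda+\frac{\eta^2}\e=\frac{a+2}\lambda.$$
As $\eta\to0$ we get $\|u-f\|\to0$ and $\|Xu\|\,\|Yu\|\le a(a+2)\to0$.

\smallskip
\emph{Conclusion.} For every $\zeta\in C_c^\infty(M\setminus C)$, inequality \eqref{key} yields
$$\int_J\langle f_t,Y\zeta\rangle\,dt=-\lim_{\eta\to0}\Big\langle\int_JYu_t\,dt,\ \zeta\Big\rangle=0.$$
The interval $J$ was arbitrary, so $\langle f_t,Y\zeta\rangle=0$ for almost every $t$. As $L^2(M)$ is separable, one null set of slopes serves for all $\zeta$. Outside it, $Yf_t=0=X_tf_t$ as distributions on the connected surface $M\setminus C$, so $f_t$ is constant.
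\end{proofof}

\begin{proofof}{Theorem \ref{main3}}
On a square tiled staircase, a recurrent direction of rational slope $p/q$, in lowest terms, is purely periodic. Indeed, by \eqref{map} the map $\phi$ permutes the intervals $\{n\}\times(j/q,(j+1)/q)$ by translations. By recurrence each of them is carried to itself, and so fixed pointwise, by some power of $\phi$. The remaining orbits meet corners of squares. (An orbit that can be continued through all such corners, because they have angle $2\pi$, is a limit of closed orbits of one period and is closed too.)

For $(10)^\infty$ we have $v_n=(0,1,1,0)$ for all $n$. Here \eqref{map} sends $y$ to $y'=(y+t+1)\bmod2$, raising the level if $y'<1$ and lowering it if $y'>1$. Let $t=p/q$ with $p+q$ odd. Then $q$ steps add $1$ to $y$ modulo $2$, so the next $q$ changes of level cancel the first $q$. Hence $\phi^{2q}$ is the identity, and we recover the periodic directions found in \cite{HHW}.

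As in the proof of Theorem \ref{main2}, for almost every $s$ both limit sets of $v(s)$ contain $v((10)^\infty)$. By Theorem \ref{transfer} all these slopes are recurrent for $T_s$, and thus purely periodic. They form a dense set.
\end{proofof}

\section{Remarks}\label{remarks}

The sharper statements of \cite{Tr} about individual directions are also recovered. In Theorems \ref{main1} and \ref{main2}, almost every staircase inherits all the recurrent directions of the periodic one. A purely periodic direction of a square tiled staircase is recurrent, and is vertical or of rational slope. So the last proof shows that $T_s$ inherits all the purely periodic directions of any nonconstant periodic sequence lying in both limit sets of $s$. This contains Theorem 5 of \cite{Tr}.

Theorem \ref{constant} concerns Lebesgue measure only, and we do not reprove the unique ergodicity in \cite{KMS}. A reader willing to quote \cite{KMS}, as \cite{Tr} does, can skip its proof.

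Inequality \eqref{key} is the counterpart of the estimate for angular Fourier coefficients in \cite[\S4]{OA}. The idea of playing a small derivative along the flow against a transverse derivative of size $o(1/\e)$ comes from \cite[\S5]{OA}. That paper first bounds the gradient of each coefficient, then averages over long segments avoiding the vertices, and finally takes two successive weak limits. Here a single cutoff replaces these three steps. It is the classical logarithmic cutoff showing that points have zero capacity, taken in a stretched metric. Such metrics are familiar in the study of invariant functions, see for example \cite{Tre}. All we need to know about them is \eqref{polar}, which holds however degenerate they become.

\end{document}
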